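\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}
\newcommand{\Pc}{\mathcal{P}^{\circ}}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\pO}{\partial\Omega}
\newcommand{\Hk}{\mathcal{H}}

\begin{document}

\title{An indefinite sublinear Robin problem: global exact multiplicity and the sharp threshold for the exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We count the positive solutions of
\[
-\Delta u=a(x)u^{q}\ \text{ in }\Omega,\qquad \partial_\nu u=\alpha u\ \text{ on }\pO,
\]
where $\Omega\subset\mathbb{R}^N$ is smooth and bounded, $0<q<1$, and $a\in C(\Ob)$ changes sign and has negative mean. For \textit{every} such weight and $q$ close to $1$, there are exactly two positive solutions for all $\alpha$ between $0$ and a turning point $\alpha_s$, exactly one at $\alpha_s$, and none beyond. Exactness on the whole interval was known under a smallness condition involving the second Steklov eigenvalue. We also find how close to $1$ the exponent has to be. Let $K$ be the product of $\|a\|_\infty$ and the positive principal Neumann eigenvalue of $a$, and let $d$ be the largest intrinsic distance between two boundary points. Then the threshold is $1-q=e^{-(d+o(1))\sqrt K}$ as $K\to\infty$, and the constant $d$ is optimal in every domain. Beyond the threshold a third solution can occur, even when all nontrivial solutions are positive.
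\end{abstract}

\section{Introduction}

The equation $-\Delta u=a(x)u^q$, with a sign-changing weight and $0<q<1$, has been studied since the work of Bandle, Pozio and Tesei \cite{BPT1,BPT2}. With Dirichlet or Neumann conditions it has at most one strongly positive solution. Uniqueness is lost when the boundary acts as a source, and our aim is to count the solutions in that situation.

Let $\Omega\subset\mathbb{R}^N$, $N\ge1$, be a bounded domain of class $C^\infty$ with outer unit normal $\nu$. Throughout the paper $a\in C(\Ob)$ changes sign and $0<q<1$. The problem is
\[
\begin{cases}
-\Delta u=a(x)u^{q} & \text{in }\Omega,\\
u\ge0 & \text{in }\Omega,\\
\partial_\nu u=\alpha u & \text{on }\pO.
\end{cases}
\leqno{(P_\alpha)}
\]
Solutions are taken in $W^{2,r}(\Omega)\subset C^1(\Ob)$, with $r>\max\{N,2\}$ fixed. A nontrivial solution may have a dead core, so we single out the set
\[
\Pc:=\{u\in C^1(\Ob):u>0\text{ on }\Ob\}
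\]
and put
\[
\alpha_s:=\sup\{\alpha\in\mathbb{R}:(P_\alpha)\text{ has a solution in }\Pc\}.
\]

With $\Omega_+:=\{x\in\Omega:a(x)>0\}$, the conditions that appear in the literature are
\[
\int_\Omega a<0,\leqno{(\mathbf{A.0})}
\]
\[
\Omega_+\text{ has finitely many components},\leqno{(\mathbf{A.1})}
\]
\[
\pO\subseteq\partial\Omega_+,\leqno{(\mathbf{A.2})}
\]
\[
0\not\equiv a\ge0\text{ in a smooth domain }D\subset\Omega\text{ with }|\partial D\cap\pO|>0.\leqno{(\mathbf{A.3})}
\]
The first is necessary for a solution in $\Pc$ to exist when $\alpha\ge0$. The last two hold if $a>0$ on $\pO$.

Three sets of exponents will be used. We write $q\in\mathcal{I}_N$ if $(P_0)$ has a solution in $\Pc$, and $q\in\mathcal{A}_N$ if all nontrivial solutions of $(P_0)$ are in $\Pc$. We write $q\in\mathcal{A}_D$ if all nontrivial nonnegative solutions of the Dirichlet problem satisfy $u>0$ in $\Omega$ and $\partial_\nu u<0$ on $\pO$. Under $(A.0)$ and $(A.1)$ one has
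\begin{equation}\label{sets}
(q_D,1)=\mathcal{A}_D\subseteq\mathcal{A}_N\subseteq\mathcal{I}_N\quad\text{for some }q_D<1,
\end{equation}
see \cite{KRQU0} and \cite[Theorem 1.1, Proposition 2.3]{I}.

Chabrowski and Tintarev \cite{CT} found two nontrivial solutions for small $\alpha>0$. The closest earlier results are due to Kaufmann, Ramos Quoirin and Umezu. We collect them from \cite[Theorem 1.5]{I} and \cite[Theorems 1.3 and 3.4, Remark 1.4]{II}, using the numbering of the arXiv versions.

\begin{theorem}\label{known}
Assume $(A.0)$ and $(A.1)$.
\begin{enumerate}
\item Let $q\in\mathcal{A}_D$. Then $0<\alpha_s<\infty$. Problem $(P_\alpha)$ has exactly one nontrivial solution for $\alpha\le0$, and exactly two for $0<\alpha<\overline\alpha$, with some $\overline\alpha\in(0,\alpha_s]$. Under $(A.2)$ and $(A.3)$ these solutions belong to one component of solutions in $\Pc$.
\item Let $q\in\mathcal{I}_N$, let $a$ be H\"older continuous, and let the components of $\Omega_+$ be smooth. Under $(A.3)$ there are at least two solutions in $\Pc$ for each $\alpha\in(0,\alpha_s)$. If $\alpha_s<\alpha_2$, where $\alpha_2$ is the first positive Steklov eigenvalue of $\Omega$, there are exactly two for each $\alpha\in(0,\alpha_s)$.
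\end{enumerate}
\end{theorem}

The condition $\alpha_s<\alpha_2$ is a smallness condition on the weight, cf. \cite[Section 2.1]{II}. It is natural to ask whether one can always take $\overline\alpha=\alpha_s$ in (i). We show that the answer is yes for every weight when $q$ is close enough to $1$, that it is no for general $q\in\mathcal{A}_D$, and we locate the transition.

Two numbers govern the transition. Under $(A.0)$ the infimum
\begin{equation}\label{lam}
\lambda(a):=\inf\Big\{\int_\Omega|\nabla\phi|^2:\ \phi\in H^1(\Omega),\ \int_\Omega a\phi^2=1\Big\}
\end{equation}
is positive, and it is attained by a solution $\varphi\in\Pc$ of $-\Delta\varphi=\lambda(a)a\varphi$, $\partial_\nu\varphi=0$ \cite{BL}. For $x,y\in\Ob$, let $\delta(x,y)$ be the infimum of the lengths of the curves that join $x$ to $y$ through $\Omega$. We set
\[
K(a):=\lambda(a)\|a\|_\infty,\qquad d:=\max_{x,y\in\pO}\delta(x,y).
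\]
Like the number of solutions, $K(a)$ does not change when $a$ is multiplied by a positive constant. If $\Omega$ is convex, $d$ is its diameter. As in \cite{I}, we let $c_a:=\big(-|\pO|^{-1}\int_\Omega a\big)^{1/(1-q)}$.

\begin{theorem}[Global exactness]\label{main}
For every $\eta>0$ there is $c=c(\Omega,\eta)>0$ with the following property. Assume $(A.0)$ and
\begin{equation}\label{E}
1-q\le c\,e^{-(d+\eta)\sqrt{K(a)}}.
\end{equation}
Then $0<\alpha_s<\infty$, and:
\begin{enumerate}
\item (Exact multiplicity) In $\Pc$, problem $(P_\alpha)$ has exactly one solution for $\alpha=0$ and for $\alpha=\alpha_s$, and exactly two solutions $u_{1,\alpha}<u_{2,\alpha}$ for every $\alpha\in(0,\alpha_s)$. These two are nondegenerate, with Morse indices $0$ and $1$.
\item (A single curve) The solutions in $\Pc$ with $\alpha\ge0$ form one $C^\infty$ curve in $\mathbb{R}\times W^{2,r}(\Omega)$, whose only turning point is at $\alpha_s$. The lower branch is increasing, and $\alpha^{\frac1{1-q}}u_{2,\alpha}\to c_a$ in $C^1(\Ob)$ as $\alpha\to0^+$.
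\item (Nontrivial solutions) If also $q\in\mathcal{A}_N$, there is no other nontrivial solution for $0\le\alpha\le\alpha_s$. If in addition $(A.2)$ holds, there is no nontrivial solution for $\alpha>\alpha_s$.
\end{enumerate}
\end{theorem}

For a fixed weight, \eqref{E} holds for all $q$ close to $1$. Together with \eqref{sets}, and with Theorem \ref{known}(i) for $\alpha\le0$, this gives:

\begin{cor}\label{cor}
Assume $(A.0)$ and $(A.1)$. There is $q_*<1$ such that, for $q_*<q<1$, problem $(P_\alpha)$ has exactly one nontrivial solution for $\alpha\le0$, exactly two for $0<\alpha<\alpha_s$, and exactly one for $\alpha=\alpha_s$.
\end{cor}

The constant $d$ in \eqref{E} cannot be lowered in any domain, even under all the hypotheses of Theorem \ref{known}(i).

\begin{theorem}[Optimality]\label{opt}
Let $0<\eta<d$. For every $q$ close enough to $1$ there is a sign-changing $a\in C^\infty(\Ob)$ such that:
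\begin{enumerate}
\item $(A.0)$ and $(A.1)$ hold, $a>0$ on $\pO$, and $q\in\mathcal{A}_D$;
\item $1-q\le e^{-(d-\eta)\sqrt{K(a)}}$;
\item $(P_\alpha)$ has at least three solutions in $\Pc$ for some $\alpha\in(0,\alpha_s)$.
\end{enumerate}
\end{theorem}

The two theorems can be summarized in one formula. Let $K_*(q)$ be the infimum of $K(a)$ over the weights for which $(P_\alpha)$ has more than two solutions in $\Pc$ for some $\alpha>0$. Then
\[
\lim_{q\to1^-}\frac{\sqrt{K_*(q)}}{|\log(1-q)|}=\frac1d .
\]

Along the way we remove $(A.1)$--$(A.3)$ from the existence assertions of Theorem \ref{known} for $\alpha\ge0$. Here $q$ need not be close to $1$.

\begin{theorem}[Two solutions and a component]\label{comp}
Let $q\in\mathcal{I}_N$. Then $0<\alpha_s<\infty$, and $(P_\alpha)$ has at least two solutions in $\Pc$ for every $\alpha\in(0,\alpha_s)$. In $[0,\infty)\times C^1(\Ob)$, the component of solutions in $\Pc$ that contains the solution of $(P_0)$ stays away from $u=0$. It bifurcates from infinity at $\alpha=0$ and at no other point.
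\end{theorem}

\begin{rem}\strut
\begin{enumerate}
\item Condition \eqref{E} allows $\alpha_s$ to be arbitrarily large compared with $\alpha_2$. Given $M>0$, take a smooth $u\in\Pc$ with $\partial_\nu u=Mu$ and with a nondegenerate interior local maximum. Then $u$ solves $(P_M)$ for $a_q:=-u^{-q}\Delta u$. This weight is positive at that maximum and satisfies $(A.0)$, by \eqref{mean} below. Moreover $K(a_q)$ stays bounded as $q\to1^-$.
\item The last assertion of Theorem \ref{main}(iii) fails without $(A.2)$. Let $\Omega=(0,1)$, $a=-1$ near $1$, and $p=2/(1-q)$. For $x_0$ close to $1$, a multiple of $((x-x_0)^+)^p$ solves $(P_\alpha)$ with $\alpha=p/(1-x_0)$.
\item Our results determine the exponential rate in \eqref{E}. They do not decide whether $\eta=0$ is admissible.
\end{enumerate}
\end{rem}

Let us describe the method and its sources. The variable $v=u^{1-q}$, used for uniqueness in \cite{BPT1,BPT2}, turns $(P_\alpha)$ into a convex problem. As in problems of Ambrosetti--Prodi type \cite{AP,Be}, it then suffices to show that any two solutions are ordered. We show that an unordered pair would force a weighted Steklov eigenvalue to be at most $2(1-q)\alpha$. That eigenvalue is bounded from below by means of pointwise estimates on the weight. This step follows the approach of Kirsch and Simon to spectral gaps of Schr\"odinger operators \cite{KS1,KS2}; the rate $e^{-k\cdot\text{length}}$ appears in their one-dimensional bound. The examples of Theorem \ref{opt} are modelled on tunneling in double wells \cite{Ha}, with the two wells placed on the boundary.

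Section \ref{s2} contains the linear estimates. In Section \ref{s3} we study $(P_\alpha)$ for $q\in\mathcal{I}_N$ and prove Theorem \ref{comp}. Theorems \ref{main} and \ref{opt} are proved in Sections \ref{s4} and \ref{s5}.

\subsubsection*{Notation}
\begin{itemize}
\item $\|\cdot\|$ is the norm of $H^1(\Omega)$, and $u^\pm:=\max\{\pm u,0\}$.
\item $\rho(x):=\operatorname{dist}(x,\pO)$, and $|\cdot|$ denotes volume or surface measure.
\item In Sections \ref{s2} and \ref{s4}, constants $C$ depend only on $\Omega$, and constants $C_\eta$ only on $\Omega$ and $\eta$. They may change from line to line.
\end{itemize}

\section{Harnack and weighted trace inequalities}\label{s2}

Let $w\in W^{2,r}(\Omega)\cap\Pc$ satisfy $\partial_\nu w=\alpha w$, and put $V=-\Delta w/w$. Testing with $\phi^2/w$ gives the ground state identity
\begin{equation}\label{gs}
\int_\Omega|\nabla\phi|^2-\int_\Omega V\phi^2-\alpha\int_{\pO}\phi^2=\int_\Omega w^2\Big|\nabla\frac\phi w\Big|^2,\qquad\phi\in H^1(\Omega).
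\end{equation}
For $k\ge1$, let $\Hk_k$ be the set of those $w$ for which $|V|\le k^2$ a.e. and $\alpha$ is a nonnegative constant.

\begin{lem}[Harnack inequality with the sharp rate]\label{har}
Let $w\in\Hk_k$, $x,y\in\Ob$ and $\eta>0$. Then:
\begin{enumerate}
\item $\alpha\le Ck$;
\item $|\log w(x)-\log w(y)|\le C(1+k\delta(x,y))$, and so $\max w\le e^{Ck}\min w$;
\item $|\log w(x)-\log w(y)|\le k(\delta(x,y)+\eta)+C_\eta$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Taking $\phi=(1-k\rho)^+$ in \eqref{gs}, we get $\alpha|\pO|\le2k^2|\{\rho<1/k\}|\le Ck$.

(ii) Let $X$ be a smooth vector field on $\Ob$ with $X=\nu$ on $\pO$. By the divergence theorem,
\[
\int_\Omega(\nabla w-\alpha wX)\cdot\nabla\zeta=\int_\Omega\big(\alpha X\cdot\nabla w+(V+\alpha\operatorname{div}X)w\big)\zeta\qquad\text{for all }\zeta\in H^1(\Omega).
\]
Near a boundary point we flatten $\pO$ and reflect $w$ evenly. Since no boundary condition is imposed on $\zeta$, the extension solves a uniformly elliptic equation in divergence form in a full ball. By (i), its first order coefficients are $O(k)$ and its zero order coefficient is $O(k^2)$. The Harnack inequality \cite[Theorem 8.20]{GT} therefore holds with a uniform constant on balls of radius $1/(Ck)$, both in the interior and at the boundary. Chaining such balls along a curve from $x$ to $y$ gives (ii).

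(iii) Otherwise there are $\eta>0$, $w_n\in\Hk_{k_n}$ and $x_n,y_n\in\Ob$ with
\begin{equation}\label{contr}
\log w_n(x_n)-\log w_n(y_n)>k_n(\delta(x_n,y_n)+\eta)+n.
\end{equation}
By (ii), $k_n\to\infty$, and the functions $f_n:=k_n^{-1}\log(w_n/\max w_n)$ satisfy
\[
|f_n(x)-f_n(y)|\le C(k_n^{-1}+\delta(x,y)).
\]
So a subsequence converges uniformly on $\Ob$ to a Lipschitz function $f$. We have
\[
|\nabla f_n|^2+k_n^{-1}\Delta f_n=\frac{\Delta w_n}{k_n^2w_n}\le1 .
\]
Hence, for $0\le\zeta\in C_c^\infty(\Omega)$,
\[
\int_\Omega|\nabla f_n|^2\zeta\le\int_\Omega\zeta-k_n^{-1}\int_\Omega f_n\Delta\zeta .
\]
Weak lower semicontinuity gives $\int_\Omega|\nabla f|^2\zeta\le\int_\Omega\zeta$, so that $|\nabla f|\le1$ a.e. Thus $|f(x)-f(y)|\le\delta(x,y)$, which contradicts \eqref{contr} for large $n$.
\end{proof}

Estimating the weight by its maximum and minimum would give the rate $e^{2dk}$ at best in the next inequality. To reach $e^{dk}$, we compare the weight along a curve with the geometric mean of its values at the endpoints.

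\begin{lem}[Weighted trace inequality]\label{trace}
Let $w_1,w_2\in\Hk_k$, $m:=(w_1w_2)^q$ and $\eta>0$. There is a linear functional $\ell$ on $H^1(\Omega)$, with $\ell(1)=1$, such that
\[
\int_{\pO}m\psi^2\le C_\eta e^{(d+\eta)k}\int_\Omega m|\nabla\psi|^2\qquad\text{whenever }\ell(\psi)=0.
\]
\end{lem}

\begin{proof}
Put $\mu:=\sqrt m$. By Lemma \ref{har}(iii),
\begin{equation}\label{mu}
\mu(x)\le Ae^{k\delta(x,y)}\mu(y)\quad\text{for }x,y\in\Ob,\qquad A:=C_\eta e^{\eta k}.
\end{equation}
Cover $\Ob$ by finitely many relatively open sets $O_j$ of $\delta$-diameter at most $\eta$, such that $D_j:=O_j\cap\Omega$ is a ball or a diffeomorphic image of a half ball. The cover depends only on $\Omega$ and $\eta$. Let $\psi_j$ be the mean of $\psi$ over $D_j$. The Poincar\'e and trace inequalities give
\begin{equation}\label{loc}
\int_{O_j\cap\pO}(\psi-\psi_j)^2\le C_\eta\int_{D_j}|\nabla\psi|^2,\qquad
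|\psi_j-\psi_l|^2\le C_\eta\int_{D_j\cup D_l}|\nabla\psi|^2,
\end{equation}
the latter when $O_j\cap O_l\neq\emptyset$.

Let $x_0$ be a maximum point of $\mu$ on $\pO$. Choose $i$ with $x_0\in O_i$ and set $\ell(\psi):=\psi_i$. Assume $\ell(\psi)=0$, and fix $j$ such that $O_j$ contains a point $y\in\pO$. Join $x_0$ to $y$ by a curve of length at most $d+\eta$. Let $T$ be the union of the sets $D_l$ for which $O_l$ meets this curve. These sets link $O_i$ to $O_j$, so \eqref{loc} yields
\[
\int_{O_j\cap\pO}\psi^2\le C_\eta\int_T|\nabla\psi|^2 .
\]
Every $x\in T$ satisfies $\delta(x_0,x)+\delta(x,y)\le d+3\eta$. By the choice of $x_0$ and \eqref{mu},
\[
m(y)\le\mu(x_0)\mu(y)\le A^2e^{(d+3\eta)k}m(x)\qquad\text{for }x\in T.
\]
Also $m\le A^2e^{2\eta k}m(y)$ on $O_j$. Therefore
\[
\int_{O_j\cap\pO}m\psi^2\le C_\eta e^{(d+9\eta)k}\int_\Omega m|\nabla\psi|^2 .
\]
We sum over $j$ and replace $\eta$ by $\eta/9$.
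\end{proof}

\section{Qualitative analysis and proof of Theorem \ref{comp}}\label{s3}

In this section constants may depend on $a$ and $q$. We begin with some identities. If $u\in W^{2,r}(\Omega)\cap\Pc$ and $v=u^{1-q}$, then
\begin{equation}\label{v}
(1-q)u^{-q}(-\Delta u-au^q)=-\Delta v-(1-q)a-\frac q{1-q}\frac{|\nabla v|^2}{v},
\end{equation}
and the boundary condition becomes $\partial_\nu v=(1-q)\alpha v$. If $u$ solves $(P_\alpha)$, then $u$ is not constant, and testing with $u^{-q}$ gives
\begin{equation}\label{mean}
\int_\Omega a+\alpha\int_{\pO}u^{1-q}=-q\int_\Omega u^{-q-1}|\nabla u|^2<0 .
\end{equation}
The linearization at such a solution has the quadratic form
\[
Q_u(\phi):=\int_\Omega|\nabla\phi|^2-q\int_\Omega au^{q-1}\phi^2-\alpha\int_{\pO}\phi^2 .
\]
Let $\gamma_1(u)<\gamma_2(u)\le\cdots$ be its eigenvalues in $L^2(\Omega)$, and let $\phi_1\in\Pc$ be a first eigenfunction. By \eqref{gs},
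\begin{align}
Q_u(\phi)&=\int_\Omega u^2\Big|\nabla\frac\phi u\Big|^2+(1-q)\int_\Omega au^{q-1}\phi^2\label{Q1}\\
&=q\int_\Omega u^2\Big|\nabla\frac\phi u\Big|^2+(1-q)\Big(\int_\Omega|\nabla\phi|^2-\alpha\int_{\pO}\phi^2\Big).\nonumber
\end{align}
The second line shows that $\gamma_1(u)>0$ when $\alpha=0$, as in \cite[Lemma 2.5]{I}.

\begin{lem}[Comparison]\label{cmp}
Let $u,\tilde u\in\Pc$ be distinct solutions of $(P_\alpha)$ and $(P_\beta)$, respectively, with $\alpha\le\beta$. Then $\gamma_1(u)\ne0$. If $\gamma_1(u)>0$, then $\tilde u>u$ on $\Ob$. If $\gamma_1(u)<0$, then $\tilde u<u$ somewhere.
\end{lem}

\begin{proof}
Let $g:=u^q\tilde u^{1-q}$ and $h:=g-u$, so that $h$ has the sign of $\tilde u-u$. From
\[
\frac{\Delta g}g=q\frac{\Delta u}u+(1-q)\frac{\Delta\tilde u}{\tilde u}-q(1-q)\Big|\nabla\log\frac{\tilde u}u\Big|^2
\]
we obtain
\[
\begin{cases}
-\Delta h-qau^{q-1}h=q(1-q)\,g\,|\nabla\log(\tilde u/u)|^2&\text{in }\Omega,\\
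\partial_\nu h-\alpha h=(1-q)(\beta-\alpha)g&\text{on }\pO.
\end{cases}
\]
Both right-hand sides are nonnegative. The first does not vanish identically, since $\tilde u=tu$ would give $a(t-t^q)\equiv0$ and $t=1$. Testing with $\phi_1$ we find $\gamma_1(u)\int_\Omega h\phi_1>0$, which proves the first and last assertions. If $\gamma_1(u)>0$, testing with $h^-$ gives $Q_u(h^-)\le0$, so $h\ge0$. The strong maximum principle and Hopf's lemma then give $h>0$ on $\Ob$.
\end{proof}

In the rest of this section $q\in\mathcal{I}_N$. By Lemma \ref{cmp}, $(P_0)$ has a unique solution $u_N\in\Pc$.

\begin{lem}[A priori bounds]\label{apr}
There is $C>0$ such that every solution $u\in\Pc$ of $(P_\alpha)$ with $\alpha\ge0$ satisfies
\[
u\ge u_N,\qquad\alpha\le C,\qquad\alpha\|u\|_\infty^{1-q}\le C.
\]
If $u_n\in\Pc$ solves $(P_{\alpha_n})$ and $\alpha_n\to0^+$, then along a subsequence either $u_n\to u_N$ or $\alpha_n^{1/(1-q)}u_n\to c_a$ in $C^1(\Ob)$.
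\end{lem}

\begin{proof}
Lemma \ref{cmp} gives $u\ge u_N$. Hence $u\in\Hk_k$ with $k^2=1+\|au_N^{q-1}\|_\infty$. Lemma \ref{har} bounds $\alpha$ and $\max u/\min u$, and \eqref{mean} gives the third inequality.

Let $M_n:=\|u_n\|_\infty$. If $M_n$ is bounded, elliptic estimates and the uniqueness of $u_N$ give the first alternative. If $M_n\to\infty$, the Laplacian and the normal derivative of $u_n/M_n$ tend to zero, and elliptic estimates give $u_n/M_n\to1$ in $C^1(\Ob)$. Integrating the equation,
\[
\alpha_nM_n^{1-q}\int_{\pO}\frac{u_n}{M_n}=-\int_\Omega a\Big(\frac{u_n}{M_n}\Big)^q ,
\]
so $\alpha_nM_n^{1-q}\to c_a^{1-q}$.
\end{proof}

The next result is contained in \cite[Theorem 3.4]{II} under further assumptions on $a$. We give a short proof without them.

\begin{prop}[The minimal branch]\label{min}
We have $0<\alpha_s<\infty$. For $0\le\alpha\le\alpha_s$, problem $(P_\alpha)$ has a minimal solution $u_{1,\alpha}$ in $\Pc$, which is continuous and increasing in $\alpha$. For $\alpha<\alpha_s$ it is $C^\infty$ in $\alpha$, we have $\gamma_1(u_{1,\alpha})>0$, and any other solution $u\in\Pc$ satisfies $u>u_{1,\alpha}$ and $\gamma_1(u)<0$. For $\alpha=\alpha_s$ it is the only solution in $\Pc$, and $\gamma_1(u_{1,\alpha_s})=0$.
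\end{prop}

\begin{proof}
The map
\begin{equation}\label{F}
\mathcal{F}(\alpha,u):=(-\Delta u-au^q,\ \partial_\nu u-\alpha u)
\end{equation}
is $C^\infty$ from $\mathbb{R}\times(W^{2,r}(\Omega)\cap\Pc)$ to $L^r(\Omega)\times W^{1-1/r,r}(\pO)$, and $\mathcal{F}_u$ is Fredholm of index zero. By the implicit function theorem, $u_N$ continues to a curve of solutions $u_{1,\alpha}$ with $\gamma_1>0$, on a maximal interval $[0,\alpha^*)$. By Lemma \ref{cmp}, these solutions are minimal and increasing in $\alpha$, and all other solutions have $\gamma_1<0$. By Lemma \ref{apr}, $\alpha^*<\infty$ and the curve converges to a solution $u^*\in\Pc$ of $(P_{\alpha^*})$. Maximality forces $\gamma_1(u^*)=0$. Lemma \ref{cmp} now excludes any other solution in $\Pc$ with $\alpha\ge\alpha^*$. In particular $\alpha^*=\alpha_s$.
\end{proof}

We turn to further solutions. The second assertion below reflects the known principle that mountain pass solutions have Morse index at most one \cite{Ho}. Here it can be checked on an explicit path.

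\begin{prop}[A second and a third solution]\label{mp}
Let $0<\alpha<\alpha_s$. Then $(P_\alpha)$ has at least two solutions in $\Pc$. It has at least three if, for some solution $u_2\in\Pc$, the form $Q_{u_2}$ is negative definite on a two-dimensional subspace of $C^1(\Ob)$.
\end{prop}

\begin{proof}
Write $u_1=u_{1,\alpha}$. For $s\ge0$ let $F(x,s):=a(x)\int_0^s\big((u_1+t)^q-u_1^q\big)\,dt$, and consider the $C^1$ functional
\[
I(w):=\frac12\int_\Omega\big(|\nabla w|^2+(w^-)^2\big)-\frac\alpha2\int_{\pO}(w^+)^2-\int_\Omega F(x,w^+)
\]
on $H^1(\Omega)$. For $w\ge0$ we have $I(w)=J(u_1+w)-J(u_1)$, where
\[
J(u):=\frac12\int_\Omega|\nabla u|^2-\frac\alpha2\int_{\pO}u^2-\frac1{q+1}\int_\Omega au^{q+1}.
\]
If $I'(w)=0$, testing with $w^-$ gives $w\ge0$. By regularity, $u_1+w\in\Pc$ then solves $(P_\alpha)$.

The Palais--Smale condition holds. Indeed, let $I'(w_n)\to0$. Testing with $w_n^-$ gives $w_n^-\to0$. Suppose that $\|w_n\|\to\infty$, and let $\xi_n:=w_n/\|w_n\|$. Since $|F_s(x,s)|\le Cs^q$ and $\alpha>0$, testing with $1$ gives $\int_{\pO}\xi_n^+\to0$. By compactness of the trace, $\xi_n\to0$ in $L^2(\pO)$. Testing with $w_n$ then gives $\int_\Omega|\nabla\xi_n|^2\to0$, contrary to $\|\xi_n\|=1$. So $w_n$ is bounded, and a subsequence converges by the compact embeddings.

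Next, $|F(x,s)-\frac q2au_1^{q-1}s^2|\le C\min\{s^2,s^3\}$. Hence
\[
I(w)=\tfrac12Q_{u_1}(w^+)+\tfrac12\|w^-\|^2+o(\|w\|^2)\quad\text{as }w\to0 ,
\]
and $Q_{u_1}$ is coercive. Also $I(t)\to-\infty$ for constants $t\to\infty$. By the mountain pass theorem \cite{AR}, whenever $I(e)<0$ the infimum of $\max I$ over the paths from $0$ to $e$ is a positive critical value. This gives a second solution.

Now let $u_2$ be as in the statement. Then $u_2>u_1$. It suffices to find a path from $0$ to a point where $I<0$, along which $I<I(u_2-u_1)$. With $v_i:=u_i^{1-q}$, define
\[
v(t):=(1-t)v_1+tv_2,\qquad u(t):=v(t)^{\frac1{1-q}}\ge u_1,\qquad t\ge0 .
\]
Each $u(t)$ satisfies the boundary condition, and \eqref{v} gives
\[
-\Delta u(t)-au(t)^q=q\,t(1-t)\,u(t)^q\,\frac{v_1v_2}{v(t)}\Big|\nabla\log\frac{u_2}{u_1}\Big|^2 .
\]
Therefore $\frac d{dt}J(u(t))=t(1-t)\Theta(t)$, where
\[
\Theta(t):=\frac q{1-q}\int_\Omega u(t)^{2q}\,\frac{v_1v_2(v_2-v_1)}{v(t)}\Big|\nabla\log\frac{u_2}{u_1}\Big|^2>0 ,
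\]
and $\Theta(t)\ge1/(Ct)$ for $t\ge1$. Thus $J(u(t))$ has a strict global maximum at $t=1$ and tends to $-\infty$ as $t\to\infty$. Moreover $Q_{u_2}(u'(1))=-\Theta(1)<0$.

In the given two-dimensional subspace choose $\xi\ne0$ that is $Q_{u_2}$-orthogonal to $u'(1)$. The function $(t,s)\mapsto J(u(t)+s\xi)$ has a critical point at $(1,0)$ with negative definite Hessian. So $(1,0)$ is a strict local maximum. For small $\varepsilon>0$ and large $T$, the path
\[
t\mapsto u(t)+(\varepsilon-|t-1|)^+\xi-u_1,\qquad0\le t\le T,
\]
consists of nonnegative functions and has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{comp}]
By Propositions \ref{min} and \ref{mp}, only the component remains to be discussed. Let $\mathcal{O}:=\{u\in C^1(\Ob):u>u_N/2\text{ on }\Ob\}$. For $u\in\overline{\mathcal{O}}$, let $\mathcal{T}(\alpha,u)$ be the solution $w$ of
\[
-\Delta w+w=au^q+u\ \text{ in }\Omega,\qquad\partial_\nu w=\alpha u\ \text{ on }\pO.
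\]
The map $\mathcal{T}$ is completely continuous. By Lemma \ref{apr} it has no fixed point on $\partial\mathcal{O}$ for $\alpha\ge0$. For $\alpha=0$ its only fixed point is $u_N$, which is nondegenerate and so has index $\pm1$. Under these conditions the Leray--Schauder continuation theorem \cite{LS,Ra} states that the component of fixed points through $(0,u_N)$ is unbounded in $[0,\infty)\times\mathcal{O}$. By Lemma \ref{apr} and elliptic estimates, it lies above $u_N$ and is bounded in $\{\alpha\ge\varepsilon\}$ for each $\varepsilon>0$.
\end{proof}

\section{Global exact multiplicity}\label{s4}

In this section we assume $(A.0)$ and put
\[
k:=1+\sqrt{K(a)}.
\]
Under \eqref{E}, the quantities $(1-q)k^3$ and $(1-q)ke^{(d+\eta/2)k}$ are at most $C_\eta c$. We shall decrease $c=c(\Omega,\eta)$ finitely many times so that they are small.

\begin{lem}[A uniform lower bound]\label{low}
There is $c_0=c_0(\Omega)>0$ such that, if $(1-q)k^3\le c_0$, then $q\in\mathcal{I}_N$ and every solution $u\in\Pc$ of $(P_\alpha)$ with $\alpha\ge0$ satisfies $|a|u^{q-1}\le k^2$. In particular $u\in\Hk_k$.
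\end{lem}

\begin{proof}
Let $\lambda=\lambda(a)$, and normalize its eigenfunction by $\max\varphi=1$. Since $\varphi\in\Hk_k$, we have $\omega:=-\min\log\varphi\le Ck$. For small $c_0$ it follows that
\[
q-(1-q)\omega>1-k^{-2}>0 .
\]
For $s\ge q$, the function $v_s:=\lambda^{-1}(s+(1-q)\log\varphi)$ is then positive, with $\partial_\nu v_s=0$. Using $-\Delta\log\varphi=\lambda a+|\nabla\log\varphi|^2$, we compute
\[
-\Delta v_s-(1-q)a-\frac q{1-q}\frac{|\nabla v_s|^2}{v_s}=\frac{|\nabla v_s|^2}{(1-q)v_s}(\lambda v_s-q).
\]
By \eqref{v}, $v_s^{1/(1-q)}$ is a subsolution of $(P_0)$ for $s=q$, and a supersolution for $s=q+(1-q)\omega$. These are ordered, so $u_N$ exists and $\lambda u_N^{1-q}>1-k^{-2}$. Since $u\ge u_N$ and $K(a)\le k^2-1$, we conclude that
\[
|a|u^{q-1}\le\frac{K(a)}{1-k^{-2}}\le k^2.\qedhere
\]
\end{proof}

\begin{prop}[Ordering and nondegeneracy]\label{ord}
Assume \eqref{E} with $c$ small. Let $u_1,u_2\in\Pc$ solve $(P_\alpha)$, with $\alpha\ge0$. Then $u_1-u_2$ does not change sign, and $\gamma_2(u_1)>0$.
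\end{prop}

\begin{proof}
Let $m:=(u_1u_2)^q$. We apply Lemma \ref{low}, Lemma \ref{har}(i), and Lemma \ref{trace} with $\eta/2$. For small $c$ they give a linear functional $\ell$, with $\ell(1)=1$, such that
\begin{equation}\label{gap}
(1-q)\alpha\int_{\pO}m\psi^2\le\frac14\int_\Omega m|\nabla\psi|^2\qquad\text{if }\ell(\psi)=0 .
\end{equation}

Put $v_i:=u_i^{1-q}$, $p_i:=\nabla v_i/v_i$ and $z:=v_1-v_2$. We have
\[
\frac{|\nabla v_1|^2}{v_1}-\frac{|\nabla v_2|^2}{v_2}=(p_1+p_2)\cdot\nabla z-(p_1\cdot p_2)z,\qquad\frac{\nabla m}m=\frac q{1-q}(p_1+p_2).
\]
Subtracting the equations \eqref{v} for $v_1$ and $v_2$, we therefore get
\begin{equation}\label{z}
\begin{cases}
-\operatorname{div}(m\nabla z)+\dfrac q{1-q}\,m\,(p_1\cdot p_2)\,z=0&\text{in }\Omega,\\
\partial_\nu z=(1-q)\alpha z&\text{on }\pO.
\end{cases}
\end{equation}
The zero order coefficient has no sign, but it is controlled from below by $\nabla z$:
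\[
|\nabla z|^2=|v_1p_1+v_2p_2|^2-4v_1v_2\,p_1\cdot p_2\ge-4v_1v_2\,p_1\cdot p_2 .
\]

Suppose that $z$ changes sign. Then $u_1=u_2$ at some point, so $|\log(u_1/u_2)|\le Ck$ on $\Ob$ by Lemma \ref{har}(ii). As $(1-q)k\le1$,
\[
\frac{z^2}{4v_1v_2}=\sinh^2\Big(\frac{1-q}2\log\frac{u_1}{u_2}\Big)\le C(1-q)^2k^2 .
\]
For small $c$ we deduce that
\[
\frac q{1-q}(p_1\cdot p_2)z^2\ge-C(1-q)k^2|\nabla z|^2\ge-\frac12|\nabla z|^2 .
\]
Testing \eqref{z} with $z^+$ and with $z^-$ gives
\[
\frac12\int_\Omega m|\nabla z^\pm|^2\le(1-q)\alpha\int_{\pO}m(z^\pm)^2 .
\]
Since $z^+z^-=0$, the same inequality holds for every linear combination $\psi$ of $z^+$ and $z^-$. Choose such a $\psi\ne0$ with $\ell(\psi)=0$. By \eqref{gap}, $\psi$ is constant. Then $\psi=\ell(\psi)=0$, a contradiction.

For the last assertion take $u_1=u_2=u$, so that $m=u^{2q}$. Identity \eqref{gs} with $w=u^q$ gives
\[
Q_u(u^q\psi)=\int_\Omega m|\nabla\psi|^2+q(1-q)\int_\Omega m|\nabla\log u|^2\psi^2-(1-q)\alpha\int_{\pO}m\psi^2 .
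\]
By \eqref{gap}, this is positive if $\psi\neq0$ and $\ell(\psi)=0$. So $Q_u$ is positive definite on a hyperplane, and $\gamma_2(u)>0$.
\end{proof}

To count all nontrivial solutions, we must also rule out those that vanish in $\Omega_+$.

\begin{lem}[Solutions vanishing in $\Omega_+$]\label{dead}
Assume \eqref{E} with $c$ small, and let $0\le\alpha\le\alpha_s$. If $u$ solves $(P_\alpha)$ and $u\equiv0$ in $\Omega_+$, then $u\equiv0$.
\end{lem}

\begin{proof}
Let $U:=u_{1,\alpha}$, $\tau:=2^{-1/(1-q)}$ and $w:=u+\tau U$. Then
\[
u^q\le w^q\le(\tau U)^{q-1}w=2U^{q-1}w,\qquad\tau U^q\le U^{q-1}w .
\]
By Lemma \ref{low}, $|\Delta w|\le3k^2w$, so $w\in\Hk_{2k}$. Take $x_0\in\Omega_+$, so that $w(x_0)=\tau U(x_0)$. Lemma \ref{har}(ii), applied to $w$ and to $U$, gives
\[
u\le w\le e^{Ck}\,2^{-\frac1{1-q}}\,U<U,
\]
because $(1-q)k$ is small. By Green's formula,
\[
\int_\Omega a\,u^qU^q\,(U^{1-q}-u^{1-q})=0 .
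\]
Since $a\le0$ wherever $u>0$, it follows that $au^q\equiv0$. Thus $u$ is harmonic and vanishes in an open set, and so $u\equiv0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{low}, the results of Section \ref{s3} apply.

(i) The cases $\alpha=0$ and $\alpha=\alpha_s$ are covered by Lemma \ref{cmp} and Proposition \ref{min}. Let $0<\alpha<\alpha_s$. Proposition \ref{mp} gives a solution $u_{2,\alpha}\ne u_{1,\alpha}$. Two distinct solutions other than $u_{1,\alpha}$ would both have $\gamma_1<0$. By Lemma \ref{cmp} their difference would change sign, which Proposition \ref{ord} excludes. Finally, $\gamma_1(u_{1,\alpha})>0$ and $\gamma_1(u_{2,\alpha})<0<\gamma_2(u_{2,\alpha})$.

(ii) By (i) and the implicit function theorem, $\alpha\mapsto u_{2,\alpha}$ is $C^\infty$ on $(0,\alpha_s)$. By Lemma \ref{apr} and uniqueness at $\alpha_s$, it tends to $u^*:=u_{1,\alpha_s}$ in $W^{2,r}(\Omega)$ as $\alpha\to\alpha_s$. At $(\alpha_s,u^*)$ the range of $\mathcal{F}_u$, with $\mathcal{F}$ as in \eqref{F}, has codimension one. It does not contain $\mathcal{F}_\alpha=(0,-u^*)$, because $\int_{\pO}u^*\phi_1>0$. Hence $\mathcal{F}'$ is onto, and the solution set is a $C^\infty$ curve near this point too. As $\alpha\to0^+$, the solutions $u_{2,\alpha}$ cannot accumulate at $u_N$, since $\gamma_1(u_{2,\alpha})<0<\gamma_1(u_N)$. Lemma \ref{apr} then gives the stated limit.

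(iii) Let $u$ be a nontrivial solution with $\alpha\ge0$. If $\alpha\le\alpha_s$, then $u\not\equiv0$ in $\Omega_+$ by Lemma \ref{dead}. Under $(A.2)$ this holds for every $\alpha$. Otherwise $u=0$ on $\pO$, and $\int_\Omega|\nabla u|^2=\int_\Omega au^{q+1}\le0$.

We now argue as in \cite[Proposition 2.3]{I}. Take a closed ball in $\Omega_+$ on which $u>0$. A small multiple of its first Dirichlet eigenfunction, extended by zero, is a weak subsolution of $(P_0)$ below the supersolution $u$. So $u$ lies above a nontrivial solution of $(P_0)$. Since $q\in\mathcal{A}_N$, we get $u\in\Pc$, and the claims follow from (i) and the definition of $\alpha_s$.
\end{proof}

\section{A double well construction}\label{s5}

To prove Theorem \ref{opt} we prescribe a solution $u\approx e^{-kf}$ and read off the weight from the equation. In this section $k$ is a large free parameter. The profile $f$ has two wells on the boundary, separated by a barrier of height almost $d/2$.

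\begin{lem}[The profile]\label{prof}
Let $0<L<d$. There are $f,\psi_1,\psi_2\in C^\infty(\Ob)$, $\beta>0$ and $x_1,x_2\in\pO$ such that:
\begin{enumerate}
\item $f>0$ in $\Omega$, $|\nabla f|<1$ on $\Ob$, and $\partial_\nu f=-\beta$ on $\pO$;
\item $0\le\psi_i\le1$, the supports of $\psi_1$ and $\psi_2$ are disjoint, and $f>L/2$ on $\operatorname{supp}\nabla\psi_i$;
\item $f=\beta\rho$ and $\psi_i=1$ near $x_i$;
\item all critical points of $f$ are nondegenerate and satisfy $\Delta f\ne0$, and one of them is a local minimum.
\end{enumerate}
\end{lem}

\begin{proof}
Choose $x_1,x_2\in\pO$ with $\delta(x_1,x_2)=d$, and fix $L'\in(L,d)$. For small $\varepsilon>0$ take a smooth function $b$ with $0\le b'\le1$, $b=\varepsilon$ near $0$, and $b(t)=t$ for $t\ge2\varepsilon$. Define $\Pi:\Ob\to\{\rho\ge\varepsilon\}$ by $(y,t)\mapsto(y,b(t))$ in normal coordinates near $\pO$, and as the identity elsewhere. Then $\Pi$ moves points by at most $\varepsilon$, and $|D\Pi|\le1+C\varepsilon$.

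Mollify $\delta(x_1,\cdot)$ at scale $\varepsilon/2$ and compose the result with $\Pi$. This gives smooth functions with zero normal derivative and gradient at most $1+C\varepsilon$, which converge uniformly to $\delta(x_1,\cdot)$ as $\varepsilon\to0$. A suitable affine function $g$ of one of them satisfies
\[
|\nabla g|<1,\qquad\partial_\nu g=0,\qquad g(x_1)<0,\qquad g(x_2)>L'.
\]

Take a smooth $H\ge0$ with $|H'|\le1$, which vanishes outside $(0,L')$ and exceeds $L/2$ on a closed interval $S$ around $L'/2$. Let $\psi_i:=\chi_i\circ g$, where $\chi_1,\chi_2$ are cutoff functions with disjoint supports, $\chi_1=1$ to the left of $S$ and $\chi_2=1$ to the right of $S$. Let $\tilde\rho\in C^\infty(\Ob)$ be positive in $\Omega$, equal to $\rho$ near $\pO$, and have a nondegenerate local minimum at a point of $\Omega$ where $g<0$.

For small $\beta>0$, the function $f:=H\circ g+\beta\tilde\rho$ satisfies (i)--(iii). It has a nondegenerate local minimum and no critical points near $\pO$. A $C^2$-small perturbation with compact support in $\Omega$ gives (iv) and preserves the other properties.
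\end{proof}

Fix $d-\eta<L_0<L<d$ and take $f$ from Lemma \ref{prof}. Given $q$ close to $1$, define $k$ by
\begin{equation}\label{k}
1-q=e^{-L_0k}.
\end{equation}
From now on $k$ is large, and constants do not depend on $k$.

We add a thin layer whose role is to make the weight positive on $\pO$. Let $2\sigma:=1-\max|\nabla f|^2$. Choose $\theta\in C^\infty([0,\infty))$, constant for large $t$, with
\[
\theta(0)=\theta'(0)=0,\qquad\theta''(t)=1-t\ \text{ on }[0,1],\qquad-\sigma\le\theta''\le0\ \text{ on }[1,\infty).
\]
Note that $\theta\ge0$. Set
\[
u:=\exp\big(-kf-k^{-2}\theta(k^2\rho)\big),\qquad V:=-\frac{\Delta u}u,\qquad a:=Vu^{1-q}.
\]
Then $a\in C^\infty(\Ob)$, and $u\in\Pc$ solves $(P_\alpha)$ with $\alpha=\beta k$. By \eqref{mean}, $(A.0)$ holds. Moreover
\begin{equation}\label{one}
u\le1,\qquad u^{1-q}=1+O(ke^{-L_0k}).
\end{equation}
Finally, fix a small $\rho_0>0$ such that $|\nabla f|^2\ge\beta^2/2$ on $\{\rho\le\rho_0\}$, and let $\Omega_k:=\{\rho\ge\sigma k^{-2}/4\}$.

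\begin{lem}[The weight]\label{wt}
For large $k$:
\begin{enumerate}
\item $|V|\le k^2$ on $\Ob$, $V>0$ on $\{\rho\le\sigma k^{-2}\}$, and $V\le-\beta^2k^2/4$ on $\{k^{-2}\le\rho\le\rho_0\}$;
\item $\Omega_+$ has finitely many components, and each of them contains a closed ball $B\subset\Omega_k$ of radius $\sigma k^{-2}/4$ on which $a\ge1$;
\item $K(a)\le(1+o(1))k^2$ as $k\to\infty$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) With $t=k^2\rho$, we have
\begin{equation}\label{V}
k^{-2}V=\theta''(t)-|\nabla f+k^{-1}\theta'(t)\nabla\rho|^2+k^{-1}\Delta f+k^{-2}\theta'(t)\Delta\rho .
\end{equation}
Thus $k^{-2}V=\theta''(t)-|\nabla f|^2+O(1/k)$. The claims follow from the choice of $\theta$, $\sigma$ and $\rho_0$. In fact $V\ge\sigma k^2/2$ for $t\le\sigma$.

(ii) Along an inner normal, the $t$-derivative of \eqref{V} is $-1+O(1/k)$ for $0\le t\le1$. Hence $\Omega_+\cap\{\rho\le\rho_0\}$ consists of one collar for each component of $\pO$. Each collar contains a ball as required, centered at a point where $t=\sigma/2$.

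In $\{\rho\ge\rho_0\}$ we have $V=k\Delta f-k^2|\nabla f|^2$. This can be positive only within distance $Rk^{-1/2}$ of one of the finitely many critical points $p$ of $f$, for some fixed $R$. As $k\to\infty$,
\[
k^{-1}V(p+k^{-1/2}y)\longrightarrow\Delta f(p)-|D^2f(p)y|^2\quad\text{in }C^2(\{|y|\le R\}).
\]
The limit has a negative definite Hessian. So the part of $\Omega_+$ near $p$ is empty if $\Delta f(p)<0$, and convex if $\Delta f(p)>0$. In the second case it contains a ball of radius $k^{-1/2}/C$ on which $V\ge k/C$. With \eqref{one}, this proves (ii).

(iii) Let $p$ be a local minimum point of $f$. Take $\psi_0\in C_c^\infty(\Omega)$, equal to $1$ near $p$, such that $f\ge f(p)+s$ on $\operatorname{supp}\nabla\psi_0$ for some $s>0$. Put $\phi:=u\psi_0$. Then
\[
\int_\Omega\phi^2\ge C^{-1}k^{-N}e^{-2kf(p)},\qquad\int_\Omega u^2|\nabla\psi_0|^2\le Ce^{-2k(f(p)+s)} .
\]
By (i) and \eqref{one}, $\|a-V\|_\infty\to0$. So \eqref{gs} and Poincar\'e's inequality in $H^1_0(\Omega)$ give
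\[
\int_\Omega a\phi^2=\int_\Omega|\nabla\phi|^2+o(1)\int_\Omega\phi^2=(1+o(1))\int_\Omega|\nabla\phi|^2 .
\]
By \eqref{lam}, $\lambda(a)\le1+o(1)$. Since $\|a\|_\infty\le k^2$, (iii) follows.
\end{proof}

\begin{lem}[Two unstable directions]\label{two}
For large $k$, the form $Q_u$ is negative definite on the span of $u\psi_1$ and $u\psi_2$.
\end{lem}

\begin{proof}
The supports are disjoint, so it suffices to show that $Q_u(u\psi_i)<0$. By \eqref{Q1} and Lemma \ref{prof}(ii),
\[
Q_u(u\psi_i)=\int_\Omega u^2|\nabla\psi_i|^2+(1-q)\int_\Omega Vu^2\psi_i^2\le Ce^{-Lk}+e^{-L_0k}\int_\Omega Vu^2\psi_i^2 .
\]
We split the last integral and use Lemma \ref{wt}(i). The layer $\{\rho\le k^{-2}\}$ contributes at most $C$. The region $\{\rho\ge\rho_0\}$ contributes $o(1)$, since $u$ is exponentially small there. In between, $V\le-\beta^2k^2/4$. By Lemma \ref{prof}(iii), we have $u\psi_i\ge1/C$ on the part of $\{k^{-2}\le\rho\le k^{-1}\}$ near $x_i$, whose measure is at least $1/(Ck)$. Hence
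\[
\int_\Omega Vu^2\psi_i^2\le C-k/C<-1 .
\]
Since $L_0<L$, the lemma follows.
\end{proof}

\begin{lem}[Positivity]\label{pos}
For large $k$, we have $q\in\mathcal{A}_D$.
\end{lem}

\begin{proof}
Let $w$ be a nontrivial nonnegative solution of the Dirichlet problem. Since $\int_\Omega aw^{q+1}=\int_\Omega|\nabla w|^2>0$, the strong maximum principle shows that $w>0$ in some component of $\Omega_+$. Let $B$ be the ball that Lemma \ref{wt}(ii) gives for this component. Let $\Lambda$, which is a constant multiple of $k^4$, be its first Dirichlet eigenvalue, with eigenfunction $e>0$. Then
\[
\int_Bw^qe\le\int_B(-\Delta w)e\le\Lambda\int_Bwe,
\]
so $\max_Bw^{1-q}\ge1/\Lambda$. With $\tau:=(2\Lambda)^{-1/(1-q)}$, this reads $\max_Bw\ge2^{1/(1-q)}\tau$. Furthermore,
\[
|\Delta(w+\tau)|\le k^2\tau^{q-1}(w+\tau)\le Ck^6(w+\tau).
\]
The connected set $\Omega_k$ is covered by $O(k^{3N})$ balls of radius $k^{-3}$ centered in $\Omega_k$. On each of them the interior Harnack inequality holds for $w+\tau$ with a uniform constant. If $w$ vanished at a point of $\Omega_k$, we would obtain
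\[
2^{\frac1{1-q}}\tau\le\max_{\Omega_k}(w+\tau)\le e^{Ck^{3N}}\tau ,
\]
which contradicts \eqref{k}. So $w>0$ in $\Omega_k$. In $\Omega\setminus\Omega_k$ the function $w$ is superharmonic, by Lemma \ref{wt}(i). The strong maximum principle and Hopf's lemma give $w>0$ in $\Omega$ and $\partial_\nu w<0$ on $\pO$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{opt}]
We have seen that $(A.0)$ holds. The rest of (i) follows from Lemmas \ref{wt} and \ref{pos}. By Lemma \ref{wt}(iii), $(d-\eta)\sqrt{K(a)}\le L_0k$ for large $k$, and \eqref{k} gives (ii). Since $(1-q)(1+\sqrt{K(a)})^3\to0$, Lemma \ref{low} shows that $q\in\mathcal{I}_N$. By Lemma \ref{two}, $\gamma_1(u)<0$, so $\alpha=\beta k<\alpha_s$ by Proposition \ref{min}. Lemma \ref{two} and Proposition \ref{mp} now give three solutions of $(P_\alpha)$ in $\Pc$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AP} A. Ambrosetti, G. Prodi, \textit{On the inversion of some differentiable mappings with singularities between Banach spaces}, Ann. Mat. Pura Appl. 93 (1972), 231--246.

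\bibitem{AR} A. Ambrosetti, P. H. Rabinowitz, \textit{Dual variational methods in critical point theory and applications}, J. Funct. Anal. 14 (1973), 349--381.

\bibitem{BPT1} C. Bandle, M. A. Pozio, A. Tesei, \textit{The asymptotic behavior of the solutions of degenerate parabolic equations}, Trans. Amer. Math. Soc. 303 (1987), 487--501.

\bibitem{BPT2} C. Bandle, M. A. Pozio, A. Tesei, \textit{Existence and uniqueness of solutions of nonlinear Neumann problems}, Math. Z. 199 (1988), 257--278.

\bibitem{Be} H. Berestycki, \textit{Le nombre de solutions de certains probl\`emes semi-lin\'eaires elliptiques}, J. Funct. Anal. 40 (1981), 1--29.

\bibitem{BL} K. J. Brown, S. S. Lin, \textit{On the existence of positive eigenfunctions for an eigenvalue problem with indefinite weight function}, J. Math. Anal. Appl. 75 (1980), 112--120.

\bibitem{CT} J. Chabrowski, C. Tintarev, \textit{An elliptic problem with an indefinite nonlinearity and a parameter in the boundary condition}, NoDEA Nonlinear Differential Equations Appl. 21 (2014), 519--540.

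\bibitem{GT} D. Gilbarg, N. S. Trudinger, \textit{Elliptic Partial Differential Equations of Second Order}, Springer, Berlin, 2001.

\bibitem{Ha} E. M. Harrell, \textit{Double wells}, Comm. Math. Phys. 75 (1980), 239--261.

\bibitem{Ho} H. Hofer, \textit{A note on the topological degree at a critical point of mountainpass-type}, Proc. Amer. Math. Soc. 90 (1984), 309--315.

\bibitem{KRQU0} U. Kaufmann, H. Ramos Quoirin, K. Umezu, \textit{Positivity results for indefinite sublinear elliptic problems via a continuity argument}, J. Differential Equations 263 (2017), 4481--4502.

\bibitem{I} U. Kaufmann, H. Ramos Quoirin, K. Umezu, \textit{Nonnegative solutions of an indefinite sublinear Robin problem I: positivity, exact multiplicity, and existence of a subcontinuum}, Ann. Mat. Pura Appl. 199 (2020); arXiv:1901.04019.

\bibitem{II} U. Kaufmann, H. Ramos Quoirin, K. Umezu, \textit{Nonnegative solutions of an indefinite sublinear Robin problem II: local and global exactness results}, Israel J. Math. 247 (2022); arXiv:2001.09315.

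\bibitem{KS1} W. Kirsch, B. Simon, \textit{Universal lower bounds on eigenvalue splittings for one dimensional Schr\"odinger operators}, Comm. Math. Phys. 97 (1985), 453--460.

\bibitem{KS2} W. Kirsch, B. Simon, \textit{Comparison theorems for the gap of Schr\"odinger operators}, J. Funct. Anal. 75 (1987), 396--410.

\bibitem{LS} J. Leray, J. Schauder, \textit{Topologie et \'equations fonctionnelles}, Ann. Sci. \'Ecole Norm. Sup. 51 (1934), 45--78.

\bibitem{Ra} P. H. Rabinowitz, \textit{Some global results for nonlinear eigenvalue problems}, J. Funct. Anal. 7 (1971), 487--513.

\end{thebibliography}

\end{document}
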